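# Exact asymptotics for the area under the Brownian storage graph, uniformly in the time horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be stationary reflected Brownian motion with negative drift. We find an explicit asymptotic equivalent of $\mathbb P(\int_0^TQ_s\,ds>u)$ as $u\to\infty$, valid uniformly in all $T>0$. The formula covers the horizons for which only logarithmic asymptotics were known, and it continues down to the central limit zone. It also gives the exact form of two transitions, at $T\approx\sqrt{6u}$ and at $u-T/2\approx(3T/2)^{2/3}$.

## 1. Introduction and results

Let $Q$ be the stationary version of $B_s-s$ reflected at $0$, where $B$ is a standard Brownian motion. Then $\mathbb P(Q_0>y)=e^{-2y}$. Put
$$A_T=\int_0^TQ_s\,ds,\qquad \Pi=\Pi(u,T)=\mathbb P(A_T>u).$$
For a general drain rate $\gamma>0$, Brownian scaling replaces $(u,T)$ by $(\gamma^3u,\gamma^2T)$ in all formulas.

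### Previous results

Arendarczyk, Dębicki and Mandjes [1, Theorem 1] proved that
$$\Pi\sim e^{-2u/T-T/3}\qquad\text{if }u\to\infty\text{ and }T=o(\sqrt u).\tag{1}$$
For $T$ proportional to $\sqrt u$, and for $\sqrt u\ll T\ll u$, they found the limit of $u^{-1/2}\log\Pi$. Related work falls into four groups.

- For $T\asymp u$, logarithmic asymptotics are known for the M/M/1 queue [4], for reflected random walks [3], and for a class of diffusions [2].
- For the area of a single busy period, see [6] for logarithmic asymptotics, [11] for the Brownian case, and [13] for exact asymptotics for lattice walks.
- Fatalov [8] found exact asymptotics for the *lower* tail of $A_T/T$ from a fixed initial state. That tail is exponentially small in $T$.
- Smith [16] studied a Brownian particle in the potential $|y|$, whose modulus is $Q$, by methods of theoretical physics. He computed rate functions for the area on the scales $T^{2/3}$ and $T^2$, and found a phase transition on each scale.

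To my knowledge, (1) is the only previously proved exact equivalent of $\Pi$ outside the Gaussian zone.

### New results

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Write $\bar\Phi=1-\Phi$ and $y_\pm=\max(\pm y,0)$. Define
$$\Psi(z)=\frac{\sqrt3}{2\pi}\iint_{\mathbb R^2}\exp\Big(-\frac{(z+\alpha+\beta)^2+\alpha_+^2+\beta_+^2}{2}\Big)\,d\alpha\,d\beta .$$
Integration over the four quadrants gives
$$\Psi(z)=\sqrt{\tfrac3{2\pi}}\big(z\Phi(z)+\varphi(z)\big)+\sqrt3\big(1-\bar\Phi(z/\sqrt2)^2\big)+e^{-z^2/6}\,\mathbb P\big(Z_1\wedge Z_2>z/\sqrt6\big),$$
where $(Z_1,Z_2)$ is a standard normal pair with correlation $-1/2$. Hence
$$\Psi(z)\sim e^{-z^2/6}\quad(z\to-\infty),\qquad \Psi(z)\sim\sqrt{3/(2\pi)}\,z\quad(z\to+\infty).\tag{2}$$

Let $x=u-T/2$ be the excess over the mean. If $x\ge\frac65T^{2/3}$, let $L$ be the larger positive root of
$$\frac{L^2}6+\frac TL=x,\qquad\text{and put}\qquad z=\frac{T-L}{\sqrt{(T\wedge L)/2}}.\tag{3}$$
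The function $L^2/6+T/L$ has its minimum $\frac12(3T)^{2/3}<\frac65T^{2/3}$ at $L^3=3T$. So the root exists, $2x<L^2<6x$, and $1-3T/L^3$ is bounded below by a positive constant. Define
$$G=\bar\Phi\big(x\sqrt{2/T}\big)\,e^{5x_+^3/T^2}\quad\text{if }x\le2T^{2/3},$$
$$H=\frac{\Psi(z)}{\sqrt{1-3T/L^3}}\exp\Big(-\frac{2L}3-\frac T{L^2}+\frac{5T}{L^3}-1\Big)\quad\text{if }x\ge\tfrac65T^{2/3}.$$
Each is set to $0$ outside its stated range.

**Theorem 1.**
$$\lim_{u\to\infty}\ \sup_{T>0}\ \Big|\frac{\Pi(u,T)}{G+H}-1\Big|=0 .$$

**Corollary 2.** Let $u\to\infty$ and $L_0=\sqrt{6u}$.

(a) If $(T-L_0)/u^{1/4}\to-\infty$, then $\Pi\sim e^{-2u/T-T/3}$.

(b) If $(T-L_0)/\sqrt{L_0/2}\to s\in\mathbb R$, then $\Pi\sim\Psi(s)\,e^{-\sqrt{8u/3}}$, and the formula in (a) fails.

(c) If $(T-L_0)/u^{1/4}\to+\infty$ and $x/T^{4/5}\to\infty$, then
$$\Pi\sim\Big(\frac3{2\pi^2x}\Big)^{1/4}\big(T-\sqrt{6x}\big)\exp\Big(-\sqrt{\frac{8x}3}+\frac T{6x}-1\Big).$$
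In particular, for fixed $m>0$ and $T\to\infty$,
$$\mathbb P\Big(\frac{A_T}T>\frac12+m\Big)\sim\Big(\frac3{2\pi^2m}\Big)^{1/4}e^{\frac1{6m}-1}\;T^{3/4}e^{-\sqrt{8mT/3}}.$$

(d) Let $T\to\infty$, $x_c=(3T/2)^{2/3}$ and $L_c=(12T)^{1/3}$. Define $s$ by $x=x_c+\frac14L_c(s-\log T)$. Then $\Pi\sim G$ if $s\to-\infty$, and $\Pi\sim H$ if $s\to+\infty$. For bounded $s$,
$$\Pi\sim\big(1+\sqrt{12}\,e^{s-71/6}\big)\,G .$$

Parts (a)–(c) turn both logarithmic theorems of [1] into exact ones and show where (1) stops being valid.

The terms $G$ and $H$ correspond to two different mechanisms. Put
$$r=\max\big(\sqrt{x_+},\,T^{1/3}\big),\qquad h=(\log r)^2 .$$
A *busy period* is a component of $\{s\in\mathbb R:Q_s>0\}$. Call it *high* if it contains a time $s\in[0,T]$ with $Q_s\ge h$. Let $N$ be the number of high busy periods.

**Theorem 3.** Fix $\varepsilon>0$. As $u\to\infty$, uniformly in $T\ge\varepsilon\sqrt u$,
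$$\mathbb P(N=0\mid A_T>u)=\frac G{G+H}+o(1),\qquad \mathbb P(N=1\mid A_T>u)=\frac H{G+H}+o(1).$$

The splitting into a truncated Cramér term and a one-big-jump term goes back to A. V. Nagaev's work on i.i.d. sums [12]; see also [5]. The role of a single large busy period is emphasised in [1, 4]. The i.i.d. results do not give Theorem 1, because here the large busy period uses up time and may overhang either end of $[0,T]$. These effects produce the factors $e^{-1}$ and $\Psi$.

## 2. Preliminaries

It suffices to show that every sequence $(u,T)$ with $u\to\infty$ has a subsequence along which the assertions hold.

If $z\to-\infty$, then $L\to\infty$ and eventually $G=0$. By (2) and (3),
$$H\sim\exp\Big(-\frac{(T-L)^2}{3T}-\frac{2L}3-1\Big)=\exp\Big(-\frac{2u}T-\frac T3+\frac2L\Big).\tag{4}$$
So for $T=o(\sqrt u)$, Theorem 1 follows from (1). Until the end of Section 6 we therefore assume
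$$T\ge\varepsilon\sqrt u,\qquad x/T^{2/3}\to\xi\in[-\infty,\infty].$$
The letters $c,C$ denote positive constants that may depend on the sequence, and inequalities are asserted for large $u$. We have
$$r\to\infty,\qquad cr\le T\le r^3,\qquad x\le r^2 .$$
Note that $e^{-ch}$ is smaller than every power of $1/r$. We write $\mathbb P_y$ for the law of $Q$ started at $y$.

### Busy periods

Write a busy period that meets $(0,T)$ as $(-\alpha,T+\beta)$, with $\alpha,\beta\in\mathbb R$. Its length and the length of its *visible part* $[\alpha_-,T-\beta_-]$ are
$$\ell=T+\alpha+\beta,\qquad t=T-\alpha_--\beta_->0 .$$
We use the following standard description (see [14, 15]).

**(P)** These busy periods form a point process with intensity $\rho(\ell)\,d\alpha\,d\beta$, where $\rho(\ell)=(2\pi\ell^3)^{-1/2}e^{-\ell/2}$. Under the Palm distribution at $(\alpha,\beta)$, the path on the busy period is a Brownian excursion of length $\ell$. The path after it and the time-reversed path before it have law $\mathbb P_0$. The three paths are independent.

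Indeed, by Girsanov's theorem the excursion measure of $Q$ is $e^{-\ell/2}$ times Itô's measure, and the normalisation is fixed by $\int\ell\rho(\ell)\,d\ell=1$. The description of the two outer paths follows from reversibility and the strong Markov property, applied forwards and backwards from a fixed time.

In particular, for $y\ge1$,
$$\mathbb P\big(\text{some busy period meeting }(0,T)\text{ has }\ell\ge y\big)\le\int_y^\infty(T+\ell)\rho(\ell)\,d\ell\le CTe^{-y/2}.\tag{5}$$

For a small constant $\eta>0$, let
$$\mathcal K=\{(\alpha,\beta):\ t\ge\eta r,\ \ell\le r/\eta\}.$$
Let $\mathcal E$ be the event that $N=1$ and the high busy period has $(\alpha,\beta)\in\mathcal K$.

### A bound on the maximum

Let $\mu\in[\frac12,1]$. Let $R$ be a reflected Brownian motion with an adapted drift at most $-\mu$, started from $0$ or from the law of $Q_0$. Then
$$\mathbb P\big(\max_{[0,s]}R\ge y\big)\le C(1+s)e^{-2\mu y}.\tag{6}$$
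To see this, use Skorokhod's formula to dominate $R$ by a stationary reflected Brownian motion $R'$ with drift $-\mu$. On $[j,j+1]$ we have $R'\le R'_j+2\max_{s'\le1}|B_{j+s'}-B_j|$. The two summands are independent, the first is exponential with rate $2\mu$, and the second has all exponential moments. Summing over $j$ gives (6).

## 3. Paths that stay low

Put
$$\sigma=\inf\{s\ge0:Q_s\ge h\},\qquad Y_s=\int_0^s\big(Q-\tfrac12\big),\qquad\lambda(\theta)=\frac{\theta^2}4+\frac{5\theta^3}8 .$$

**Lemma 4.** Let $\mathbb E_\bullet$ be $\mathbb E$ or $\mathbb E_0$. Let $0\le s\le r^3$, and let $\theta\in\mathbb C$ with $|\theta|\le(\log r)/r$. Then
$$\big|\mathbb E_\bullet[e^{\theta Y_s};\sigma>s]-e^{s\lambda(\theta)}\big|\le r^{-3/4}e^{s\lambda(\operatorname{Re}\theta)}.\tag{7}$$
If $\theta$ is real, then also
$$\mathbb E_\bullet[e^{\theta Y_\sigma-\sigma\lambda(\theta)};\sigma\le s]\le Cr^3e^{-1.9h}.\tag{8}$$

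*Proof.* Let
$$\psi(y)=\theta y+\theta^2\,\frac{y^2+y}2+\theta^3\,\frac{2y^3+5y^2+5y}4 .$$
Comparing the coefficients of $\theta,\theta^2,\theta^3$ shows that, for $0\le y\le h$,
$$\tfrac12\psi'-\psi+\tfrac12\psi^2+\theta\big(y-\tfrac12\big)-\lambda(\theta)=O(|\theta|^4h^4).$$
Let $\tau=s\wedge\sigma$ and
$$M^\theta=\exp\Big(\int_0^\tau\psi(Q)\,dB-\frac12\int_0^\tau\psi(Q)^2\Big).$$
The integrand is bounded, so $\mathbb E_\bullet M^\theta=1$. Apply Itô's formula to a primitive of $\psi$. The reflection term vanishes because $\psi(0)=0$, and we get
$$e^{\theta Y_\tau-\tau\lambda(\theta)}=M^\theta\exp O\big(|\theta|h^2+s|\theta|^4h^4\big)=M^\theta\big(1+O(r^{-4/5})\big),\tag{9}$$
with a deterministic bound on the error.

For real $\theta$, the drift of $Q$ under $M^\theta\,d\mathbb P_\bullet$ is at most $-0.95$. By (6),
$$\mathbb E_\bullet[M^\theta;\sigma\le s]\le Cr^3e^{-1.9h}.$$
Together with (9), this proves (8).

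For complex $\theta$, put $\theta'=\operatorname{Re}\theta$. Then
$$\operatorname{Re}\lambda(\theta)=\lambda(\theta')-(\operatorname{Im}\theta)^2\big(\tfrac14+\tfrac{15}8\theta'\big)\le\lambda(\theta').$$
Using (9) for both $\theta$ and $\theta'$ gives $|e^{s\lambda(\theta)}M^\theta|\le4e^{s\lambda(\theta')}M^{\theta'}$. Hence, by (9) again, the left side of (7) is at most
$$Ce^{s\lambda(\theta')}\big(r^{-4/5}+\mathbb E_\bullet[M^{\theta'};\sigma\le s]\big).$$
This proves (7). ∎

**Proposition 5.** If $\xi<\infty$, then
$$\mathbb P(A_T>u,N=0)\sim G_0:=\bar\Phi\big(x\sqrt{2/T}\big)e^{5x_+^3/T^2}.$$

*Proof.* Here $r\asymp T^{1/3}$ and $\theta:=2x_+/T=O(1/r)$. By (7),
$$Z:=\mathbb E[e^{\theta Y_T};\sigma>T]\sim e^{T\lambda(\theta)}.$$
Let $\tilde Y$ have the law of $Y_T$ under $Z^{-1}e^{\theta Y_T}1_{\{\sigma>T\}}\,d\mathbb P$. With $k(y)=e^{-\theta(y-x)}1_{\{y>x\}}$, the probability we want is $Ze^{-\theta x}\,\mathbb Ek(\tilde Y)$.

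Let $\Gamma$ be normal with mean $T\lambda'(\theta)$ and variance $T\lambda''(\theta)$, and let $b=(\log r)/(2r)$. By (7), for $|s|\le b$,
$$|\mathbb Ee^{is\tilde Y}-\mathbb Ee^{is\Gamma}|\le CT|s|^3e^{-Ts^2/4}+Cr^{-3/4}.$$
Since $|\tilde Y|\le hT$, this difference is also at most $Cr^4|s|$; we use that bound for $|s|\le r^{-5}$. Esseen's smoothing inequality [9, XVI.3] now gives
$$\sup_y|\mathbb P(\tilde Y\le y)-\mathbb P(\Gamma\le y)|\le C\int_{-b}^b\frac{|\mathbb Ee^{is\tilde Y}-\mathbb Ee^{is\Gamma}|}{|s|}\,ds+\frac C{b\sqrt T}=o(r^{-1/2}).$$
The total variation of $k$ is at most $2$, so $\mathbb Ek(\tilde Y)=\mathbb Ek(\Gamma)+o(r^{-1/2})$.

If $x\le0$, then $\theta=0$ and $\mathbb Ek(\Gamma)=G_0\ge\frac12$, and we are done.

If $x>0$, then $\Gamma$ has mean $x+o(\sqrt T)$ and variance $\sim T/2$. Its density differs from the $\mathcal N(x,T/2)$ density by $o(T^{-1/2})$ uniformly and by $o(1)$ in $L^1$. Therefore
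$$\mathbb Ek(\Gamma)=e^{x^2/T}\bar\Phi\big(x\sqrt{2/T}\big)+o\big(1\wedge(\theta\sqrt T)^{-1}\big).$$
The main term has order $1\wedge(\theta\sqrt T)^{-1}\ge cr^{-1/2}$, so both errors are negligible. Finally, $Ze^{-\theta x}\sim\exp(-x^2/T+5x^3/T^2)$. ∎

## 4. Negligible configurations

Define
$$V(a)=\inf_{0<s\le T}\Big(\frac{2a}s+\frac s3\Big),\qquad I=\inf_{a\ge0}\Big(V(a)+\frac{(x-a)_+^2}T\Big).$$
The function $V$ is concave and increasing. It satisfies $V(a)\ge\sqrt{8a/3}$, with equality for $a\le T^2/6$. Since $T\ge cr$, we have $I\le V(r^2)\le K_0r$ for a constant $K_0$.

**Proposition 6.** For every sufficiently small $\eta$,
$$\mathbb P(A_T>u,\ N\ge1,\ \mathcal E^c)\le e^{-I-h/2}.$$
If $\xi=\infty$, then also $\mathbb P(A_T>u,N=0)\le Ce^{-I-r}$.

*Proof.* **Step 1: a deterministic inequality.** Put $K=2K_0+2$ and
$$J(y)=\max_{0\le\theta\le K/r}\big(\theta y-T\theta^2/4\big).$$
This function is nonnegative, nondecreasing and $(K/r)$-Lipschitz. It equals $y_+^2/T$ for $y\le y_*:=KT/(2r)$ and is affine beyond $y_*$. We claim that
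$$V(a\wedge r^2)+J(x-a)\ge I\qquad(a\ge0).\tag{10}$$
This is clear if $a\ge r^2$ or $x-a\le y_*$. In the remaining case $x>y_*$, which forces $x=r^2$ and
$$J(x)\ge Kr/2\ge I+r .$$
So (10) holds at both ends of $[0,x-y_*]$. By concavity it holds on the whole interval.

If $\xi=\infty$, then $x>y_*$. Chernoff's bound and (7) give $\mathbb P(A_T>u,N=0)\le Ce^{-J(x)}$, which proves the second assertion.

**Step 2: decomposition.** Let $\sigma_1=\sigma$. Let $\tau_i$ be the first zero of $Q$ after $\sigma_i$, and $\sigma_{i+1}$ the first visit to $h$ after $\tau_i$. Then $N=\#\{i:\sigma_i\le T\}$. For $i\le N$ put
$$a_i=\int_{\sigma_i}^{\tau_i\wedge T}Q,\qquad W_i=V\big((a_i\vee\tfrac32h^2)\wedge r^2\big)\ge2h .$$
Let $Y$ be the integral of $Q-\frac12$ over the rest of $[0,T]$. That set consists of *low stretches* of total length $T'\le T$. On $\{A_T>u\}$ we have $Y>x-\sum a_i$.

By concavity, $V(a)+V(a')-V(a+a')$ is nondecreasing in each variable. For $a,a'\ge\frac32h^2$ it is therefore at least $(4-2\sqrt2)h\ge h$. With (10), this gives
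$$J(Y)+\sum_{i\le k}W_i\ge I+(k-1)h\quad\text{on }\{A_T>u,\ N=k\}.\tag{11}$$
Let $\delta=(2K)^{-2}$. If $a_1\le\delta r^2$, then $Ka_1/r\le\sqrt{a_1}/2\le W_1/2$. Hence
$$J(Y)+W_1\ge J(x)+W_1/2\ge I+h\quad\text{on }\{A_T>u,\ N=1,\ a_1\le\delta r^2\}.\tag{12}$$

**Step 3: an exponential moment.** We show that for all $k\ge1$,
$$\mathbb E\big[e^{J(Y)+W_1+\dots+W_k};N=k\big]\le e^{kh/5}.\tag{13}$$

We first bound the area of one high stretch, in the manner of [13, Section 2.2]. Let $y\ge h$ and $X_s=y+B_s-s$. Let $\tau$ be the minimum of $T$ and the first zero of $X$. Given the past at time $\tau$, the probability that $X\ge-2$ on $[\tau,\tau+1]$ is at least $c$. Also, $\int_0^sX$ is normal with mean $ys-s^2/2$ and variance $s^3/3$. Chernoff's bound with parameter $2/s$ yields
$$\mathbb P\Big(\int_0^\tau X>a\Big)\le C\sum_{s\in\{1,\dots,\lfloor T\rfloor,T\}}\mathbb P\Big(\int_0^sX>a-2\Big)\le CTe^{2y-V(a)} .$$
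Since $W_1\le K_0r$, integrating this tail bound gives
$$\mathbb E_ye^{W_1}\le\min\big(Cr^4e^{2y},e^{K_0r}\big)\quad(y\ge h),\qquad\text{and so}\qquad\mathbb E[e^{W_1};Q_0\ge h]\le Cr^5 .$$

For $0\le\theta\le K/r$ we have $e^{\theta Y-T\theta^2/4}\le Ce^{\theta Y-T'\lambda(\theta)}$, and the last exponential factorises over the low stretches. Apply the strong Markov property repeatedly, starting from the last stretch.

- The stretch after $\tau_k$, if present, contributes a factor at most $2$, by (7).
- Each earlier low stretch, together with the high stretch after it, contributes at most $Cr^3e^{-1.9h}\,r^4e^{2h}+Cr^5$, by (8) and the preceding display.

Thus
$$\mathbb E\big[e^{\theta Y-T\theta^2/4+W_1+\dots+W_k};N=k\big]\le\big(Cr^7e^{h/10}\big)^k .$$
Since $|Y|\le hr^3$, the maximum defining $J(Y)$ is attained, up to an error $1$, on the grid $r^{-4}\mathbb Z\cap[0,K/r]$. This grid has $O(r^3)$ points. Summing over it proves (13).

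**Step 4: conclusion.** By (11)–(13) and Markov's inequality,
$$\mathbb P(A_T>u,N\ge2)+\mathbb P(A_T>u,N=1,a_1\le\delta r^2)\le3e^{-I-3h/5}.$$
Suppose that $N=1$, $a_1>\delta r^2$, and $\mathcal E$ fails. Then either $\ell>r/\eta$, or $t<\eta r$ and hence $\max_{[0,T]}Q>\delta r/\eta$. By (5) and (6), for small $\eta$ this has probability at most $e^{-(K_0+1)r}\le e^{-I-r}$. ∎

## 5. One high busy period

We need the tail of a partial area of the Brownian excursion. For the full interval, the next lemma is known; see [10].

**Lemma 7.** Let $\mathbf e$ be a Brownian excursion of length $\ell$. Let $\mathcal I\subset[0,\ell]$ be an interval of length $t$ and midpoint $p$, and put
$$q=\ell-p,\qquad v=t^2\Big(\frac{pq}\ell-\frac t6\Big).$$
Then $t^3/12\le v\le\ell^3/12$. As $a/\ell^{3/2}\to\infty$, uniformly for $t/\ell$ bounded away from $0$,
$$\mathbb P\Big(\int_{\mathcal I}\mathbf e>a\Big)\sim\frac{2t^2pq\,a}{\ell\sqrt{2\pi}\,v^{3/2}}\,e^{-a^2/(2v)} .$$

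*Proof.* By scaling, take $\ell=1$. All estimates below are uniform for $t$ bounded away from $0$.

Let $b$ be a Brownian bridge and $\zeta=\int_{\mathcal I}b$. Direct integration gives $\operatorname{Var}\zeta=v$. The bounds on $v$ follow from $p,q\ge t/2$ and from positivity of the covariance of $b$. The function $m(s)=\operatorname{Cov}(b_s,\zeta)$ vanishes at $0$ and $1$, and
$$m''=-1_{\mathcal I},\qquad m'(0)=tq,\qquad m'(1)=-tp .$$

We use two classical facts. A bridge of duration $d$ between $y,y'>0$ stays positive with probability $1-e^{-2yy'/d}$. The law of $b$ given $\min b>-\epsilon$ converges weakly to that of $\mathbf e$ as $\epsilon\downarrow0$ [7].

For $\theta\ge0$ put
$$R_\epsilon(\theta)=\frac{\mathbb P(\min(b+\theta m)>-\epsilon)}{1-e^{-2\epsilon^2}} .$$
Fix a small $\delta>0$. On $[0,\delta]$ we have $(tq-\delta)s\le m(s)\le tqs$, and similarly near $1$. Conditioning on $b|_{[\delta,1-\delta]}$ gives
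$$R_\epsilon(\theta)\le\frac{4\epsilon^2}{1-e^{-2\epsilon^2}}\,\mathbb E\Big[\Big(\theta tq+\frac{b_\delta+\epsilon}\delta\Big)_+\Big(\theta tp+\frac{b_{1-\delta}+\epsilon}\delta\Big)_+\Big]$$
and, by Fatou's lemma,
$$\liminf_{\epsilon\downarrow0}R_\epsilon(\theta)\ge2\,\mathbb E\Big[\Big(\theta(tq-\delta)+\frac{b_\delta}\delta\Big)_+\Big(\theta(tp-\delta)+\frac{b_{1-\delta}}\delta\Big)_+;\ \min_{[\delta,1-\delta]}(b+\theta m)>0\Big].$$
Thus $R_\epsilon(\theta)\le C(1+\theta^2)$ for $\epsilon\le1$. Letting $\theta\to\infty$ and then $\delta\downarrow0$ shows that $\liminf_\epsilon R_\epsilon(\theta)$ and $\limsup_\epsilon R_\epsilon(\theta)$ are both $\sim2t^2pq\,\theta^2$.

The process $b^\perp=b-\zeta m/v$ is independent of $\zeta$. Put
$$F_\epsilon(y)=\frac{\mathbb P(\min(b^\perp+ym/v)>-\epsilon)}{1-e^{-2\epsilon^2}} .$$
This is the density, relative to $\mathcal N(0,v)$, of the law of $\zeta$ given $\min b>-\epsilon$. It is nondecreasing because $m\ge0$. Also $\mathbb EF_\epsilon(\zeta+y)=R_\epsilon(y/v)$ for $y\ge0$. It follows that $F_\epsilon(y)\le C(1+y_+^2)$.

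By Helly's theorem and dominated convergence, $\int_{\mathcal I}\mathbf e$ has a nondecreasing density $F$ relative to $\mathcal N(0,v)$. It obeys the same bound, and
$$\mathbb EF(\zeta+y)\sim2t^2pq\,y^2/v^2\qquad(y\to\infty).$$
Monotonicity and the quadratic bound give
$$\mathbb EF(\zeta+y-\sqrt y)-o(1)\le F(y)\le\frac{\mathbb EF(\zeta+y+\sqrt y)}{\mathbb P(\zeta>-\sqrt y)} .$$
So $F(y)\sim2t^2pq\,y^2/v^2$. Integrating over $(a,\infty)$ against $\mathcal N(0,v)$ finishes the proof. ∎

For the busy period $(-\alpha,T+\beta)$ we take $\mathcal I$ to be its visible part. Thus $p=\alpha_++t/2$ and $q=\beta_++t/2$.

**Proposition 8.** If $\xi>0$, then
$$\mathbb P(A_T>u,\mathcal E)\sim\iint_{\mathcal K}g\,e^{-S}\,d\alpha\,d\beta,\tag{14}$$
where, with $\vartheta=2x/(2v+T)$,
$$S=\frac\ell2+\frac{x^2}{2v+T},\qquad g=\frac{t^2pq\,\vartheta}{\pi\ell^{5/2}\sqrt{v+T/2}}\exp\Big(-\frac{\vartheta t}2+\frac{5T\vartheta^3}8\Big).$$
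On $\mathcal K$ we have $g\asymp1/r$.

*Proof.* Here $x\asymp r^2$. On $\mathcal K$ we have $t,\ell,p,q\asymp r$ and $v\asymp r^3$, which gives $g\asymp1/r$. All estimates below are uniform on $\mathcal K$.

Put $T'=T-t$ and $x'=x+t/2$. Let $\nu_s=\mathbb P_0(Y_s\in\cdot\,,\sigma>s)$ and $\nu=\nu_{\alpha_-}*\nu_{\beta_-}$. Let
$$\bar F(a)=\mathbb P\Big(\int_{\mathcal I}\mathbf e>a,\ \max_{\mathcal I}\mathbf e\ge h\Big).$$
By (P),
$$\mathbb P(A_T>u,\mathcal E)=\iint_{\mathcal K}\rho(\ell)\int\bar F(x'-y)\,\nu(dy)\,d\alpha\,d\beta .$$

Set
$$\theta=\frac{2x'}{2v+T'}\asymp\frac1r,\qquad a_0=v\theta\asymp r^2,\qquad\kappa=\frac{2t^2pq\,a_0}{\ell\sqrt{2\pi}\,v^{3/2}}\asymp\sqrt r .$$
Uniformly in $a\in\mathbb R$,
$$\kappa^{-1}e^{\theta a-v\theta^2/2}\bar F(a)=e^{-(a-a_0)^2/(2v)}+o(1).\tag{15}$$
Indeed, for $a<a_0/4$ the left side and the Gaussian term are both $O(e^{-cr})$. For $a\ge a_0/4$ the height condition in $\bar F$ is automatic. By Lemma 7 the left side is then $(1+o(1))(a/a_0)e^{-(a-a_0)^2/(2v)}$, and $\sqrt v/a_0\to0$.

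By (7), $\int e^{\theta y}\nu(dy)\sim e^{T'\lambda(\theta)}$. Let $\tilde Y$ have law proportional to $e^{\theta y}\nu(dy)$, and put $U=(\tilde Y-T'\theta/2)/\sqrt v$. For each fixed real $s$, (7) gives $\mathbb Ee^{isU}=e^{-s^2T'/(4v)}+o(1)$. Hence
$$\mathbb Ee^{-U^2/2}=\int\varphi(s)\,\mathbb Ee^{isU}\,ds=\Big(1+\frac{T'}{2v}\Big)^{-1/2}+o(1),$$
and the main term is bounded away from $0$.

Since $x'-a_0=T'\theta/2$, using (15) with $a=x'-\tilde Y$ gives
$$\int\bar F(x'-y)\,\nu(dy)\sim\kappa\Big(1+\frac{T'}{2v}\Big)^{-1/2}\exp\Big(T'\lambda(\theta)-\theta x'+\frac{v\theta^2}2\Big).$$
The exponent equals
$$-\frac{x'^2}{2v+T'}+\frac{5T'\theta^3}8=-\frac{x^2}{2v+T}-\frac{\vartheta t}2+\frac{5T\vartheta^3}8+O(1/r).$$
Multiplying by $\rho(\ell)$ gives $(1+o(1))\,ge^{-S}$. ∎

## 6. Proof of Theorems 1 and 3

By Proposition 6, both theorems follow from these three statements:

1. $G+H\ge r^{-1}e^{-I}$;
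2. $\mathbb P(A_T>u,N=0)=G+o(G+H)$;
3. $\mathbb P(A_T>u,\mathcal E)=H+o(G+H)$ for small $\eta$.

For $x>0$ put
$$f(\ell)=\frac\ell2+\frac{x^2}{\ell^3/6+T}\qquad(\ell\ge0).$$
Since $v\le\ell^3/12$, we have $S\ge f(\ell)$, with equality when $\alpha,\beta\le0$. Also $\sqrt{8a/3}=\inf_\ell(\ell/2+6a^2/\ell^3)$, so the Cauchy–Schwarz inequality gives $I\ge\inf f$. Direct computation gives
$$f'(\ell)=\frac12\Big(1-\frac{x^2}{(\ell^2/6+T/\ell)^2}\Big),$$
$$f(\ell)-f(0)=\frac\ell2\Big(1-\frac{x^2}{3T(\ell/6+T/\ell^2)}\Big)\ge\frac\ell2\Big(1-\frac{x^2}{x_c^2}\Big).\tag{16}$$
Here $x_c=(3T/2)^{2/3}$. For $\ell>0$, equality holds in (16) exactly at $\ell=L_c=(12T)^{1/3}$.

When $L$ is defined, the only local minima of $f$ are $0$ and $L$, and
$$f(0)=\frac{x^2}T,\qquad f(L)=\frac{2L}3+\frac T{L^2},\qquad f''(L)=\frac L{3x}\Big(1-\frac{3T}{L^3}\Big).\tag{17}$$
Let $\xi_c=(3/2)^{2/3}\in(\frac65,2)$. After passing to a subsequence, one of the following three cases holds.

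### Case A: $\xi<\xi_c$

By (16), $I\ge x_+^2/T$. Also $G=G_0\ge cr^{-1/2}e^{-x_+^2/T}$. This proves statement 1, and Proposition 5 proves statement 2.

If $\xi\le0$, then $H=0$ and $G=e^{-o(r)}$, while $\mathbb P(\mathcal E)\le e^{-cr}$ by (5).

If $0<\xi<\xi_c$, then (16) gives $S\ge x^2/T+cr$ on $\mathcal K$. It also gives $f(L)\ge x^2/T+cr$ whenever $L$ is defined. So the integral (14) and $H$ are both $o(G)$. This proves statement 3.

### Case B: $\xi\ge\xi_c$ and $T/L\to\infty$

Here $L\asymp r$. By (2) and (17),
$$H\sim T\sqrt{\frac3{\pi L}}\Big(1-\frac{3T}{L^3}\Big)^{-1/2}e^{-f(L)-1+5T/L^3}.\tag{18}$$
In particular $H\ge e^{-f(L)}$. If $f(0)<f(L)$, then $x\le x_c$ by (16), and so $G\ge cr^{-1/2}e^{-f(0)}$. As $I\ge\min(f(0),f(L))$, statement 1 follows.

For statement 2 there are three possibilities.

- If $\xi=\xi_c$, it is Proposition 5.
- If $\xi_c<\xi<\infty$, then $f(L)\le f(L_c)\le f(0)-cr$. So $G\le G_0=o(H)$, and Proposition 5 again applies.
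- If $\xi=\infty$, then $G=0$, and we use Proposition 6 and statement 1.

For statement 3, choose $\eta$ so small that $2\eta r\le L\le r/(2\eta)$. With $\omega=Tx^{-3/2}$,
$$x^{-1/2}f(s\sqrt x)=\frac s2+\frac1{s^3/6+\omega},$$
and $\omega$ converges to a limit in $[0,\frac23]$. These functions converge in $C^2$ on compact subsets of $(0,\infty)$. By (16) and (17), the limit has a unique minimiser on $(0,\infty)$, and it is nondegenerate. Therefore
$$f(\ell)\ge f(L)+c(\ell-L)^2/L\qquad(\eta r\le\ell\le r/\eta).$$

For $\ell<T$, the image of $d\alpha\,d\beta$ is $(T-\ell)\,d\ell$ on $\{\alpha,\beta\le0\}$ and $2\ell\,d\ell$ on the rest of $\{t>0\}$. Since $S\ge f(\ell)$ and $g\asymp1/r$, the second part contributes $O(\sqrt L\,e^{-f(L)})=o(H)$ to (14).

On the first part $S=f(\ell)$. At $\ell=L$ we have $2v+T=xL$ and $\vartheta=2/L$, so that $g=(\pi\sqrt{2x})^{-1}e^{-1+5T/L^3}$. By Laplace's method, (14) is equivalent to
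$$\frac{T\,e^{-1+5T/L^3}}{\pi\sqrt{2x}}\sqrt{\frac{2\pi}{f''(L)}}\;e^{-f(L)} .$$
By (17), this is the right side of (18).

### Case C: $\xi\ge\xi_c$ and $T\asymp L$

Now $\xi=\infty$, $G=0$ and $H\sim\Psi(z)e^{-2L/3-1}$. Put
$$a=\frac{L^2}6=x-\frac TL,\qquad t_*=T\wedge L,\qquad\alpha_*=\frac{L^2-t_*^2}{6t_*} .$$
Then $V(a)=2L/3+z_-^2/6$, so $H\ge ce^{-V(a)}$ by (2). For $0\le y\le x$, concavity gives
$$V(x-y)+\frac{y^2}T\ge V(x)-\frac{yV(x)}x+\frac{y^2}T\ge V(x)-O(1/r).$$
Hence $I\ge V(a)-o(1)$, which proves statement 1. Statement 2 follows from Proposition 6.

It remains to evaluate (14). Let $w=v/t^2$ and $D=\alpha_+-\beta_+$. Then $w=\ell/4-D^2/(4\ell)-t/6$. On $\mathcal K$ we have $S=S_0+O(1/r)$, where
$$S_0:=\frac\ell2+\frac{a^2}{2v}=\frac{2L}3+\frac{(t-L)^2}{3t}+\frac{D^2}{2\ell}+\frac{\Delta^2}{2w},\tag{19}$$
$$\Delta:=\frac at-2w=\frac{L^2-t^2}{6t}-\frac{\alpha_++\beta_+}2+\frac{D^2}{2\ell}.$$
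To verify (19), substitute $\ell/2=2w+t/3+D^2/(2\ell)$ and complete the square.

The function $t\mapsto(t-L)^2/(3t)$ is minimised over $t\le T$ at $t_*$, and its second derivative on $(0,T]$ is at least $c/L$. On $\mathcal K$ we have $\ell,w\asymp L$ and
$$\Big|\frac{\alpha_++\beta_+}2-\alpha_*\Big|\le|\Delta|+\frac{|D|}2+C|t-t_*| .$$
It follows that on $\mathcal K$,
$$S_0\ge V(a)+\frac cL\big[(t-t_*)^2+(\alpha_+-\alpha_*)^2+(\beta_+-\alpha_*)^2\big].\tag{20}$$

Let $\ell_*,w_*$ be the values of $\ell,w$ at $(t,\alpha_+,\beta_+)=(t_*,\alpha_*,\alpha_*)$. Choose $\eta$ so small that $t_*\ge2\eta r$ and $\ell_*\le r/(2\eta)$. At this point $D=\Delta=0$ and $\vartheta\sim2/t_*$. So within distance $o(L)$ of it,
$$g\sim g_*:=\frac{e^{-1}}{2\pi\sqrt{\ell_*w_*}} .$$
The bound (20) justifies dominated convergence on the scale $\sqrt L$. We may assume that $z$ converges in $[-\infty,\infty]$.

**(i) $z\to-\infty$.** Then $t_*=T$ and $\alpha_*^2/L\to\infty$. By (20), the region where $\alpha\le0$ or $\beta\le0$ contributes $O(e^{-V(a)-c\alpha_*^2/L})$. In the positive quadrant $t=T$, and the map $(\alpha,\beta)\mapsto(D,\Delta)$ has Jacobian of modulus $1$ at $(\alpha_*,\alpha_*)$. By (19), the integral is equivalent to
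$$g_*\,2\pi\sqrt{\ell_*w_*}\,e^{-V(a)}=e^{-1-V(a)}\sim H .$$

**(ii) $z\to z_0\in\mathbb R$.** Then $\ell_*\sim L$, $w_*\sim L/12$ and $g_*\sim\sqrt3/(e\pi L)$. Substitute $(\alpha,\beta)=\sqrt{L/2}\,(\hat\alpha,\hat\beta)$, and put $\hat t=z_0-\hat\alpha_--\hat\beta_-$. By (19), $S_0-2L/3$ converges to
$$\frac{\hat t^2}6+\frac{(\hat\alpha_+-\hat\beta_+)^2}4+3\Big(\frac{\hat t}3+\frac{\hat\alpha_++\hat\beta_+}2\Big)^2=\frac{(z_0+\hat\alpha+\hat\beta)^2+\hat\alpha_+^2+\hat\beta_+^2}2 .$$
The integral is therefore equivalent to $\Psi(z_0)e^{-2L/3-1}\sim H$.

**(iii) $z\to+\infty$.** Then $t_*=L$, $\alpha_*=0$ and $g_*=\sqrt3/(e\pi L)$. By (20), the region where $\alpha>0$ or $\beta>0$ contributes $O(e^{-2L/3})=o(H)$. In the negative quadrant the measure is $(T-t)\,dt$. There $S_0=2L/3+(1+o(1))(t-L)^2/L$ for $t-L=o(L)$. The integral is equivalent to
$$g_*(T-L)\sqrt{\pi L}\,e^{-2L/3}=\sqrt{3/(2\pi)}\;z\,e^{-2L/3-1}\sim H .$$

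This proves statement 3 and completes the proof of Theorems 1 and 3. ∎

## 7. Proof of Corollary 2

**(a), (b).** If $T=O(\sqrt u)$, then (3) gives $L=L_0-3T/(2L_0)+o(1)$.

In (a) we get $z\to-\infty$, and (4) applies.

In (b) we get $z\to s$ and $2L/3+1=\sqrt{8u/3}+o(1)$, which gives the stated equivalent. In this window the expression in (a) is $\sim e^{-s^2/6}e^{-\sqrt{8u/3}}$. Replacing $\alpha_+^2+\beta_+^2$ by $\alpha^2+\beta^2$ in the definition of $\Psi$ shows that $\Psi(s)>e^{-s^2/6}$. So the formula in (a) fails.

**(c).** Here $G=0$, $z\to+\infty$, $T/L^3\to0$ and $T^2x^{-5/2}\to0$. From (3),
$$L=\sqrt{6x}-\frac T{2x}+O(T^2x^{-5/2}),\qquad\frac{2L}3+\frac T{L^2}=\sqrt{\frac{8x}3}-\frac T{6x}+o(1).$$
By (2), $\Psi(z)\sim(T-L)\sqrt{3/(\pi L)}$. Substituting into $H$ gives the claim.

**(d).** Outside the range $\frac65\le x/T^{2/3}\le2$, only one of $G$ and $H$ is nonzero. Inside it, (18) gives
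$$H/G\asymp Te^{d(x)},\qquad d(x)=\frac{x^2}T-f(L).$$
We have $d'(x)=2x/T-2/L>0$ and $d''(x)=O(1/T)$. At $x=x_c$ we have $L=L_c$, $d=0$ and $d'=4/L_c$. So for bounded $s$, $e^{d(x)}\sim e^s/T$. Also, for bounded $s$,
$$G\sim\frac{\sqrt T}{2\sqrt\pi\,x_c}\,e^{-x^2/T+45/4},\qquad H\sim\frac{2T}{\sqrt{\pi L_c}}\,e^{-f(L)-7/12}.$$
Since $4x_c=L_c^2$, this gives $H/G\sim\sqrt{12}\,e^{s-71/6}$. The cases $s\to\pm\infty$ follow because $d$ is increasing. ∎
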